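\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\lj}{[\![}
\newcommand{\rj}{]\!]}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dm}{\,d{\sf m}}
\newcommand{\sn}{{\sf n}}
\newcommand{\st}{{\sf t}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title[Splash Singularities in Two-Phase Flows with Phase Transitions]
{On Splash Singularities in Incompressible Two-Phase Flows with Phase Transitions}
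\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the thermodynamically consistent model for incompressible two-phase flows with phase transitions, non-equal densities and variable surface tension develops splash singularities. In every smooth bounded domain of $\R^n$, $n\ge2$, and for all admissible smooth material laws, there is an open set of initial data for which a drop hits the no-slip wall in finite time and with positive speed. Velocity, pressure, temperature and curvature remain bounded, together with any prescribed number of derivatives. In mirror symmetric domains two drops collide in the same way. The proof rests on estimates which are uniform in the width of the viscous film.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^n$, $n\ge2$, filled with two phases of an incompressible Newtonian fluid. The disperse phase $\Omega_1(t)$ is compactly contained in $\Omega$, and the interface $\Gamma(t)=\pd\Omega_1(t)$ separates it from the ambient phase $\Omega_2(t)$.

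The unknowns are $\Gamma$, the velocity $u$, the pressure $\pi$ and the temperature $\theta$. We write $D(u)$ for the symmetric part of $\nabla u$, $\nu$ for the unit normal pointing into $\Omega_2$, $P=I-\nu\otimes\nu$, $H=-\dv_\Gamma\nu$, $V_\Gamma$ for the normal velocity, $\pd_t^\nu$ for the normal time derivative, and $\lj v\rj=v_2-v_1$. The material is described by constant densities $\rho_i$ and by the following functions of $\theta$: free energies $\psi_i$, viscosities $\mu_i$, conductivities $d_i,d_\Gamma$, surface tension $\sigma$, and kinetic undercooling $\gamma$. The heat capacities and latent heats are
$$\kappa_i=-\theta\psi_i'',\quad \kappa_\Gamma=-\theta\sigma'',\quad l=\theta\lj\psi'\rj,\quad l_\Gamma=\theta\sigma'.$$
The phase index is usually omitted. Phase flux and interface velocity are
$$j=j(u)=\lj u\cdot\nu\rj/\lj1/\rho\rj,\qquad u_\Gamma=\lj\rho u\rj/\lj\rho\rj,$$
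and we put $V(u)=u_\Gamma\cdot\nu$. The model of Pr\"uss, Shimizu, Simonett and Wilke \cite{PSSW} consists of the following equations.

\medskip\noindent
In $\Omega\setminus\Gamma(t)$:
\begin{equation}\label{bulk}
\begin{aligned}
&\rho(\pd_tu+u\cdot\nabla u)=\dv T,\quad T=2\mu D(u)-\pi I,\quad \dv u=0,\\
&\rho\kappa(\pd_t\theta+u\cdot\nabla\theta)-\dv(d\nabla\theta)=2\mu|D(u)|^2.
\end{aligned}
\end{equation}
On $\Gamma(t)$:
\begin{equation}\label{interface}
\begin{aligned}
&P\lj u\rj=0,\quad\lj\theta\rj=0,\quad V_\Gamma=V(u),\\
&\lj1/\rho\rj j^2\nu-\lj T\nu\rj=\sigma H\nu+\nabla_\Gamma\sigma,\\
&\lj\psi\rj+\lj1/2\rho^2\rj j^2-\lj T\nu\cdot\nu/\rho\rj=-\gamma j,\\
&\kappa_\Gamma(\pd_t^\nu\theta+u_\Gamma\cdot\nabla_\Gamma\theta)-\dv_\Gamma(d_\Gamma\nabla_\Gamma\theta)
=\lj d\pd_\nu\theta\rj+lj+\gamma j^2+l_\Gamma\dv_\Gamma u_\Gamma.
\end{aligned}
\end{equation}
On $\pd\Omega$ the velocity and the normal derivative of $\theta$ vanish. We work in a temperature range $(0,\theta_c)$ under two standing assumptions.

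\medskip\noindent
{\bf a) Regularity.} $\pd\Omega$ and $\psi_i,\mu_i,d_i,d_\Gamma,\sigma,\gamma$ are of class $C^\infty$.

\smallskip\noindent
{\bf b) Well-posedness.} $\rho_i,\kappa_i,\kappa_\Gamma,\mu_i,d_i,d_\Gamma,\sigma>0$, $\gamma\ge0$, and $\rho_1\ne\rho_2$.

\medskip

Local well-posedness and the stability of equilibria were established in \cite{PrSh,PSW} for constant $\sigma$ and in \cite{PSSW} for the present model; see also \cite{PS}. The global result \cite[Theorem 6.2]{PSSW} is conditional. It assumes that the solution stays bounded, that the temperature stays inside $(0,\theta_c)$, and that the interface keeps away from itself and from the wall. This leaves open whether the geometry can break down while the solution remains regular.

Such a breakdown is called a {\em splash}. For one fluid bounded by vacuum, splashes were constructed in \cite{CCFGG1} for water waves, in \cite{CCFGG2,CS2} for the Navier--Stokes equations, and in \cite{GG} for a bubble with surface tension. These proofs pull the touching parts of the fluid apart by a change of the domain, which is possible because no equation is posed between them. A second fluid excludes splashes in the settings of \cite{FIL,CS1,Bu}. In the same spirit, a rigid disc or ball in a viscous fluid does not reach a no-slip wall in finite time \cite{Hi,HT}. Whether phase change removes lubrication singularities has been studied in thin film models of the moving contact line \cite{RC,JDGN}. We know of no rigorous result on contact for \eqref{bulk}, \eqref{interface}.

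Below we prove that {\em phase transitions do allow splashes between two viscous fluids}. The main result is Theorem \ref{main}. Under a) and b) alone, there is a non-empty open set of initial states for which a convex drop reaches the wall in finite time, at one point and with positive speed, while any prescribed number of derivatives of the solution remain bounded in both phases. If $\Omega$ is mirror symmetric, two symmetric drops collide in the same manner. Thus the geometric hypothesis of \cite[Theorem 6.2]{PSSW} does not follow from the other two, not even for generic data.

The main tool is Theorem \ref{uniform}, an a priori estimate for nearly spherical drops which does not depend on the width of the film. We obtain it from a Hanzawa transform whose Jacobian vanishes at contact. Energy estimates with tangential and time derivatives are familiar from viscous surface waves \cite{GT,MR}. What is needed here in addition are two Hardy inequalities for the Jacobian, and correctors which remove the commutators that become singular as the film closes.

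\section{The Semiflow and Degenerate Equilibria}

\noindent{\bf (a)} Fix $p>n+2$. The state manifold $\cSM$ consists of the triples $(u,\theta,\Gamma)$ with $(u,\theta)\in W^{2-2/p}_p(\Omega\setminus\Gamma)$, $\Gamma\subset\Omega$ embedded of class $W_p^{3-2/p}$ and $0<\theta<\theta_c$, which satisfy $\dv u=0$, the conditions on $\pd\Omega$, and
$$P\lj u\rj=0,\quad\lj\theta\rj=0,\quad 2P\lj\mu D(u)\nu\rj+\nabla_\Gamma\sigma=0\quad\mbox{on }\Gamma.$$
By \cite[Theorems 3.3 and 6.1]{PSSW}, each initial state has a unique $L_p$-solution on a maximal interval $[0,t_*)$, and these solutions form a local semiflow on $\cSM$.

For $t>0$ the solution is smooth up to the boundary of each phase, and it depends continuously on the initial state in every $C^L$-norm. This is the usual consequence of maximal regularity and the parameter trick, cf.\ \cite[Chapter 9]{PS}. After a Hanzawa transform over a smooth surface, one dilates time and composes the solution with the flows of vector fields tangent to this surface and to $\pd\Omega$. The equations depend smoothly on the parameters so introduced, and their linearization is invertible on short intervals by \cite[Theorem 3.1]{PSSW}. The implicit function theorem yields all time and tangential derivatives, and the equations yield the normal ones.

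To prepare initial data we will also use the {\em forced problem}. Here a smooth function $F(t,x)$ is added to the right hand side of the momentum equation in each drop, and the kinematic condition reads $V_\Gamma=V(u)+F_\Gamma(t,x)$ with smooth $F_\Gamma$. Both are admissible data in \cite[Theorem 3.1]{PSSW} and do not enter the compatibility conditions, so the local theory is the same.

\medskip

\noindent{\bf (b)} Write $x=(x',x_n)$, and let $B$ be the ball with radius $R_*$ and center $R_*e_n$. We treat two situations at once.
\begin{itemize}
\item[{\bf (W)}] {\em Wall.} $B\subset\Omega$ and $\bar B\cap\pd\Omega=\{0\}$. Near $0$ we have $\Omega=\{x_n>b(x')\}$ and $\pd B=\{x_n=b(x')+w_0(x')\}$, where $\nabla^2w_0(0)$ is positive definite. We set $\Sigma=\pd B$.
\item[{\bf (C)}] {\em Collision.} $\Omega$ is symmetric under $x_n\mapsto-x_n$, and $\bar B\subset\Omega$. Here $\Sigma$ is the disjoint union of $\pd B$ and its mirror image, $b=0$, and $w_0$ is defined as before. All solutions and data are mirror symmetric, and formulas are written for the upper half only.
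\end{itemize}
After a rigid motion, (W) holds for every small ball which touches $\pd\Omega$ from the inside.

Choose a smooth field $N$ on $\Sigma$ with $N\cdot\nu_\Sigma=1$ which is parallel to $e_n$ near $0$. Fix $r_0>0$ so small that this is true, and $w_0$ is uniformly convex, on the cap $|x'|\le2r_0$. For small $\delta>0$ we describe interfaces by
$$\Gamma(t)=\{q+\delta e_n+h(t,q)N(q):\ q\in\Sigma\}.$$
The cap becomes the graph of $b+w$, where
$$w=w_0+\delta+hN_n,\qquad \ell(t):=\min_{|x'|\le r_0}w(t,x').$$
Thus $w$ is the width of the film, and $N_n(0)=-1$. If $h$ is small in $C^2$, then $w$ is uniformly convex, and its minimum is attained at a single point $\xi(t)$ close to $0$.

Fix $\theta_*\in(0,\theta_c)$; a star marks the value of a coefficient at $\theta_*$. For each $\delta$ there is the equilibrium $u=0$, $\theta=\theta_*$, $h=0$. Its pressure is constant in each phase and is given by
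$$\lj\pi_*\rj=\sigma_*H_*,\quad\lj\pi_*/\rho\rj=-\lj\psi_*\rj,\quad H_*=-(n-1)/R_*.$$

\section{A Degenerate Hanzawa Transform}

\subsection{The Reference Manifold}
Let $M_1=\bar B$. The manifold $M_2$ is obtained from $\bar\Omega\setminus B$ by replacing the cusp $\{|x'|\le2r_0,\ b\le x_n\le b+w_0\}$ with the cylinder $\{|x'|\le2r_0,\ 0\le y\le1\}$, which is attached by the map
$$\Xi_0(x',y)=(x',b(x')+yw_0(x')).$$
Elsewhere $\Xi_0$ is the identity. In case (C) there are two balls, and $-1\le y\le1$. Then $M_2$ is a smooth compact manifold whose boundary consists of disjoint copies of $\Sigma$ and $\pd\Omega$. Let $M$ be the disjoint union of $M_1$ and $M_2$, let $\cC_r$ be the part $|x'|\le r$ of the cylinder, and let $\cC=\cC_{r_0}$. We fix a smooth positive measure ${\sf m}$ on $M$ which equals $dx'dy$ on $\cC$.

Choose a smooth submersion $\Pi$ of a neighborhood of $\Sigma\cup\cC$ onto $\Sigma$ which is the identity on $\Sigma$ and the vertical projection on $\cC$. Choose a smooth function $\chi$, supported in this neighborhood, with $\chi=1$ on $\Sigma$, $\chi=0$ on $\pd\Omega$ and $\chi=y$ on $\cC$. Given a small height function $\hat h$ with width $w>0$, put
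$$\Xi=\Xi_0+\chi\,(\delta e_n+\hat hN)\circ\Pi .$$
In case (C) we take $\chi$ odd in $y$ on the cylinder, so that the symmetric continuation of $\Xi$ is smooth. The map $\Xi$ sends $M_i$ diffeomorphically onto $\bar\Omega_i(t)$. Its Jacobian $J$, defined by $\Xi^*dx=J\dm$, equals $w$ on $\cC$ and is bounded below outside $\cC$. We write $\varsigma$ for the ratio of the surface elements of $\Gamma$ and $\Sigma$.

From now on functions are pulled back to $M$. The symbols $\nabla$, $D$ and $\dv$ keep their physical meaning, so that $\dd f=\nabla f\,\dd\Xi$, whereas $\pd_t$, $\pd_y$ and $\pd_i$, $i<n$, are derivatives on $M$. Piola's identity reads $J\dv T=\dv_{\sf m}(TA)$, with $A$ the cofactor matrix of $\dd\Xi$. On $\cC$ we have, with $\sn=(-\nabla'b-y\nabla'w,1)$,
\begin{equation}\label{cyl}
\nabla f=\sum_{i<n}\pd_if\otimes e_i+\frac{\pd_yf\otimes\sn}{w},\qquad
w\dv T=\sum_{i<n}\pd_i(wTe_i)+\pd_y(T\sn).
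\end{equation}

We fix a finite family of smooth vector fields $Z$ on $M$. They are tangent to $\pd M$, have the same restriction to $\Sigma$ from both sides, and have the following properties.
\begin{itemize}
\item On $\cC$ each $Z$ is either zero or one of the $\pd_i$.
\item Each point has a neighborhood in which the fields span the tangent space, or a {\em product neighborhood} with coordinates $(x',y)$ in which the $\pd_i$ are smooth combinations of them and $\pd M$ consists of level sets of $y$.
\item On the support of $\chi$ their images under $\dd\Pi$ span the tangent spaces of $\Sigma$.
\end{itemize}
To obtain such a family, cut off the $\pd_i$ outside $\cC$, continue them into $M_1$, and add enough fields which vanish on $\cC$.

\subsection{Norms and Hardy Inequalities}
Fix $k=2m$ with $m\ge2n+10$, and $a\in(0,1]$. In Sections 3 and 4, unknowns, data and $\hat h$ are smooth for $t\le a$ and vanish for $t\le0$. For $Z^\alpha=\pd_t^iZ_1\cdots Z_q$ we set $|\alpha|=2i+q$ and $f_\alpha=Z^\alpha f$. Note that a derivative of odd order contains a spatial field. The index of $\pd_t^m$ is denoted by $\alpha_*$. We define
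\begin{gather*}
\|f\|_i^2=\sum_{|\alpha|\le i}\int_0^a\!\!\int_MJ|f_\alpha|^2\dm\,dt,\qquad
|f|_{i,s}^2=\sum_{|\alpha|\le i}\int_0^a|f_\alpha|^2_{H^s(\Sigma)}\,dt,\\
[f]=\max_{|\alpha|\le m+2}\sup|f_\alpha|,\qquad\langle h\rangle=|h|_{k,3/2}+|\pd_th|_{k,1/2}.
\end{gather*}
The norm $\|f\|_{i,\flat}$ is $\|f\|_i$ without the weight $J$, and $\|f\|'_k$ is $\|f\|_k$ without the term $\alpha_*$. Surface norms of bulk functions include both traces. By Leibniz' rule and Sobolev embedding, $\|\cdot\|_k+[\,\cdot\,]$ and $|\cdot|_{k,s}$, $|s|\le1$, are algebra norms, uniformly in $a$, and the usual estimates for smooth functions of small arguments hold.

We assume
\begin{equation}\label{small}
w>0,\qquad\delta+\langle\hat h\rangle\le\eta,
\end{equation}
with $\eta$ small. {\em No constant below depends on $a$, $\eta$, $\delta$, $\hat h$, or on a lower bound for $w$.} Uniform convexity gives
\begin{equation}\label{width}
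w\simeq\ell+|x'-\xi|^2\ \mbox{ on }\cC,\qquad|\xi|\lesssim\eta,\qquad|ZJ|\lesssim\sqrt J,\qquad|\pd_tJ|\lesssim\eta.
\end{equation}

The following rule for products is used throughout. For $|\beta'|\le k$, each of $\dd\Xi_{\beta'}$, $J_{\beta'}$, $A_{\beta'}$ is the sum of a fixed smooth function and a remainder. The remainder is $O(\eta)$ in $\|\cdot\|_{0,\flat}$, and it is uniformly $O(\eta)$ if $|\beta'|\le k-n-2$. Hence, in a Leibniz term $f_\beta J_{\beta'}$, the geometric factor may be treated as bounded, at the price of an error $\eta[f]$ in $\|\cdot\|_{0,\flat}$. If $\beta'$ contains a time derivative, the fixed part is absent and the whole term gains a factor $\eta$. The same applies on $\Sigma$, where $|\nu-\nu_\Sigma|_{k,1/2}+|\pd_t\nu|_{k,-1/2}\lesssim\eta$.

\begin{lem}\label{hardy}
We have
\begin{gather}
\|f\|_{0,\flat}\lesssim\|f\|_1,\label{H}\\
\int_0^a\Big|\int_MJ(Zf)\phi\dm\Big|\,dt\lesssim\|f\|_0\|\phi\|_1,\label{IP}\\
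\|f\|_{k-1}\lesssim a^{1/4}\|f\|_k.\label{LO}
\end{gather}
The first two inequalities also hold at each fixed time.
\end{lem}
\begin{proof}
For $f$ supported in $\cC$ we use $\Delta'w\ge c>0$ and \eqref{width} to get
$$c\int f^2\le\int f^2\Delta'w=-2\sum_i\int f\,\pd_if\,\pd_iw\lesssim\Big(\int f^2\Big)^{1/2}\Big(\sum_i\int w|\pd_if|^2\Big)^{1/2}.$$
A cut-off yields \eqref{H}. Integration by parts, $|ZJ|\lesssim\sqrt J$ and \eqref{H} give \eqref{IP}. For $|\beta|\le k-2$, differentiating in time and using \eqref{H} gives $\sup_t\int J|f_\beta|^2\lesssim\|f\|_k^2$. Hence $\|f\|_{k-2}\lesssim a^{1/2}\|f\|_k$. Finally, $\|Zf_\beta\|_0^2\lesssim\|f_\beta\|_0\|Zf_\beta\|_1$ by \eqref{IP}.
\end{proof}

In contrast to $\nabla'w$, the derivative $\pd_tw$ is not $O(\sqrt w)$ when the film closes with positive speed. The next inequality is the substitute.

\begin{lem}\label{sthardy}
$\displaystyle\int_0^a\!\!\int_\cC\frac{|\pd_tw|^2}{w}|f|^2\dm\,dt\lesssim\eta^{1/4}\|f\|_2^2$.
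\end{lem}
\begin{proof}
We may assume that $f$ is supported in $\cC$. We have $|\xi'|+|\ell'|+|\ell''|\lesssim\eta$ and $\ell'=\pd_tw(t,\xi)$. Since $\ell>0$ on $(-\infty,a]$, Taylor's formula backwards in time shows that $(\ell')^2\lesssim\eta\ell$ whenever $\ell'>0$. With $v=\max\{-\ell',0\}$ we obtain
\begin{equation}\label{glaeser}
|\pd_tw|^2\lesssim v^2+\eta w.
\end{equation}
Put $\varrho=\ell+\eta|x'-\xi|^2$, $b_0=-2v\ell/\varrho$ and $b_1=v^2(x'-\xi)/\varrho$. Almost everywhere
$$\pd_tb_0+\dv'b_1=(n-1)\frac{v^2}{\varrho}+O\Big(\eta+\frac{\eta v}{\sqrt\varrho}\Big)\ge\frac{v^2}{2\varrho}-C\eta.$$
Multiply by $f^2$ and integrate by parts. The term at $t=a$ has a good sign, as $b_0\le0$. Moreover $|b_0|\le2\sqrt w\,v/\sqrt\varrho$ and $|b_1|\lesssim v/\sqrt\varrho$. By Young's inequality and \eqref{H},
\begin{equation}\label{st1}
\iint\frac{v^2f^2}{\varrho}\lesssim\iint\Big(w|\pd_tf|^2+\sum_i|\pd_if|^2+f^2\Big)\lesssim\|f\|_2^2.
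\end{equation}
Next we claim that, for fixed $t$ and $y$,
\begin{equation}\label{st2}
\int\frac{f^2\,dx'}{\ell+|x'-\xi|^2}\lesssim\eta^{1/4}\int\frac{f^2}{\varrho}\,dx'+\frac1\eta\sum_i\int|\pd_if|^2dx'.
\end{equation}
By scaling we may take $\ell=1$ and $\xi=0$. For $|x'|\ge\eta^{-1/4}$ we have $\varrho\le2\eta^{1/2}(1+|x'|^2)$. On the remaining ball, compare $f$ with its mean over the ball of radius $\eta^{-1/2}$, where $\varrho\le2$, and use Poincar\'e's inequality. This proves \eqref{st2}. Multiply \eqref{st2} by $v^2\lesssim\eta^2$ and use \eqref{st1}, \eqref{glaeser} and \eqref{H}.
\end{proof}

\subsection{Test Fields}
Let $\cV=\cV_t$ consist of the vector fields $\varphi$ of class $H^1$ in each phase with $\varphi=0$ on $\pd\Omega$ and $P\lj\varphi\rj=0$. In case (C) we do not ask for symmetry, but only for $\varphi_n=0$ on $\cC\cap\{y=0\}$. The norm is $|\varphi|_\cV^2=\int J(|\varphi|^2+|\nabla\varphi|^2)\dm$. For a function $f$ on $M$ we put
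$$|f|_*=\sup\Big\{\int_Mf\,(\phi\circ\Xi)\dm:\ |\phi|_{H^1(\Omega)}\le1\Big\}.$$
By Lemma \ref{hardy},
\begin{equation}\label{star}
|f|_*^2\lesssim\int f^2\dm,\qquad|JZf|_*^2\lesssim\int Jf^2\dm.
\end{equation}

\begin{lem}\label{test}
For $\varphi\in\cV$ and $0<r\le r_0$ the following assertions hold.
\begin{itemize}
\item[(i)] Both traces satisfy $|\varphi_i|_{H^{1/2}(\Sigma)}\lesssim|\varphi|_\cV$.
\item[(ii)] $\int_{\cC_r}|\varphi|^2\dm\lesssim(r^{1/2}+\eta)|\varphi|_\cV^2$.
\item[(iii)] $|\varphi|_\cV^2\lesssim\int J(|\varphi|^2+|D(\varphi)|^2)\dm$.
\item[(iv)] There is a uniformly bounded linear map $\cB_t:L_2(J\dm)\to\cV$ with $\dv\cB_tq=q$ in both phases. If $q$ depends smoothly on $t$, and is symmetric in case {\rm(C)}, then
$$|\pd_t(\cB_tq)|_{L_2(J\dm)}\lesssim|q|_{L_2(J\dm)}+|\pd_t(Jq)|_*.$$
\end{itemize}
\end{lem}
\begin{proof}
(i) Only the trace from the film needs an argument. Its tangential part equals that from the drop. The component $\varphi\cdot e_n$ vanishes on $x_n=b$. Extended by zero, it belongs to $H^1$ in a layer of fixed thickness below the cap, so its trace is controlled. Since $\nu$ is close to $-e_n$, these two pieces determine the whole vector.

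(ii) By Sobolev embedding and H\"older's inequality,
\begin{equation}\label{cap}
\int_{\Sigma\cap\cC_r}|f|^2\lesssim r^{1/2}|f|^2_{H^{1/2}(\Sigma)}.
\end{equation}
Now integrate $\pd_y\varphi=w(\nabla\varphi)e_n$ from $y=1$, and use (i) and $w\lesssim r^2+\eta$.

(iii) In the drop this is Korn's inequality. In the ambient phase, integration by parts gives
$$\int_{\Omega_2}\big(2|D(\varphi)|^2-|\nabla\varphi|^2-|\dv\varphi|^2\big)dx
=2\langle\dv_\Gamma P\varphi_1,\varphi_2\cdot\nu\rangle_\Gamma+O(|\varphi_2|^2_{L_2(\Gamma)}).$$
By (i), the first term on the right is at most $C|\varphi|_\cV|\varphi|_{H^1(\Omega_1)}$. The second is at most $Cr^{1/2}|\varphi|_\cV^2+C_r\int J|\varphi|^2$, by \eqref{cap} and the ordinary trace inequality outside $\cC_r$. Fix $r$ small and absorb.

(iv) Let $U=\Omega$ in case (W), and let $U$ be either half of $\Omega$ in case (C). This is a fixed Lipschitz domain. Its Bogovskii operator $\cB_U$ inverts the divergence on functions of mean zero, and it is bounded from $L_2(U)$ to $H_0^1(U)$ and from $H^1(U)'$ to $L_2(U)$; see \cite{GHH}. Let $\varphi^0=\chi\,\nu\circ\Pi$ in the drop and $\varphi^0=0$ outside. Then $\varphi^0\in\cV$, and we set, in $U$,
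$$\cB_tq=\cB_U(q-c\dv\varphi^0)+c\varphi^0,\qquad c=|\Gamma\cap U|^{-1}\int_Uq\,dx.$$
For time-independent $\phi$ we have
$$\frac d{dt}\int_\Omega q\phi\,dx=\int_M\big(\pd_t(Jq)\,\phi\circ\Xi+Jq\,\pd_t\Xi\cdot\nabla\phi\big)\dm.$$
Taking $\phi$ even in case (C), this bounds $c'$ and the physical time derivative of $q$ in $H^1(U)'$. The assertion follows, since $\pd_t$ and the physical time derivative differ by $\pd_t\Xi\cdot\nabla$.
\end{proof}

\section{Linear Estimates Uniform in the Width}

\noindent{\bf 1.} In the geometry given by $\hat h$, we consider the following problem for $(u,\pi,h)$, where $G=\nabla u$ and $\st=\varsigma T\nu$:
\begin{equation}\label{lin}
\begin{aligned}
\rho\pd_tu-\dv T=f,\quad T=\mu_*(G+G^{\sf T})-\pi I+S,\quad\dv u&=g_d&&\mbox{in }M,\\
P\lj u\rj=g_u,\quad-\lj\st\rj=\sigma_*(\Delta_\Sigma h)\nu+g,\quad\lj\st/\rho\rj\cdot\nu&=g_h&&\mbox{on }\Sigma,\\
\pd_th-V(u)&=f_h&&\mbox{on }\Sigma,\\
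u&=0&&\mbox{on }\pd\Omega.
\end{aligned}
\end{equation}
Solution and data are measured by
\begin{align*}
X&=\|(u,G)\|_k+\|T\|'_k+[(u,G,T)]+|u|_{k,1/2}+\langle h\rangle,\\
\cD_c&=\|g_d\|_{k+2,\flat}+[g_d]+|g_u|_{k,1/2}+a^{1/2}|\pd_tg_u|_{k,-1/2},\\
\cD&=\cD_c+\|(f,S)\|_k+[(f,S)]+|(g,g_h)|_{k,-1/2}+|f_h|_{k,1/2}.
\end{align*}
Our aim is the estimate $X\lesssim\cD$. The terms of lower order are collected in
\begin{align*}
Y_0&=\|u\|_k+\|(G,T)\|_{k-1}+|h|_{k-1,3/2}+|h|_{k,0},\\
Y&=Y_0+(\eta^{1/8}+a^{1/2})X+\cD,\qquad\cR=r^{1/4}X+C_rY.
\end{align*}
The radius $r<r_0/2$ will be fixed in Step 7, and $\eta$ is small compared with $r$. Only constants written as $C_r$ may depend on $r$, and the one in $\cR$ may be enlarged finitely many times. In particular $C_r((X+\cD)Y)^{1/2}\lesssim\cR$. Let $\zeta(x')$ be a cut-off on $M_2$ which equals $1$ on $\cC_r$ and is supported in $\cC_{2r}$. The symbol $\sum'$ denotes the sum over the Leibniz splittings $(\beta,\beta')$ of $\alpha$ with $|\beta'|\ge1$.

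\medskip

\noindent{\bf 2.} We begin with pointwise bounds and traces. From $Zu=G\,Z\Xi$ we get
\begin{equation}\label{uk1}
\|u\|_{k+1}\lesssim\|(u,G)\|_k+\eta X.
\end{equation}
In a product neighborhood we have $\pd_yu=G\pd_y\Xi$. The momentum equation, multiplied by $J$, expresses $\pd_y(T\sn)$ through $\pd_tu$, $f$, $T$ and $\pd_iT$, as in \eqref{cyl}. Here $\sn$ is a normal to the level surfaces of $y$, of length $\simeq1$. No negative power of $J$ occurs in these identities.

Apply Sobolev embedding with one derivative in $t$, one in $y$ and $n$ in $x'$, and then \eqref{H}. This bounds $[u]$, $[\pd_iu]$ and $[T\sn]$ by weighted norms of order at most $m+n+7$, hence by $Y$. These quantities determine $G$ and $\pi$ algebraically. Indeed, the $\pd_iu$ give $G$ on $\sn^\perp$, the relation $\tr G=g_d$ gives $G\sn\cdot\sn$, the tangential part of $T\sn$ gives the rest of $G\sn$, and its normal part gives $\pi$. In the other neighborhoods Sobolev embedding applies directly. Thus
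\begin{equation}\label{sup}
[(u,G,T)]\lesssim Y.
\end{equation}

The same identities and the one-dimensional trace inequality in $y$ give
$$|u|_{k-1,0}+|\st_1|_{k-2,0}\lesssim Y,\qquad|\st_1|_{k-1,0}\lesssim X+\cD,$$
where $\st_1$ is the traction from the drop. For $u$ in the film we use $\pd_yu=wGe_n$ and \eqref{H}, and for the last bound we use \eqref{uk1}. As $k-1$ is odd, $|\st_1|_{k-1,-1}\lesssim|\st_1|_{k-2,0}$. Interpolation and the equation for $\lj\st\rj$ now yield
\begin{equation}\label{traces}
|u|_{k-1,1/2}+|\st|_{k-1,-1/2}\lesssim\cR.
\end{equation}

\medskip

\noindent{\bf 3.} Next we show that, for $|\alpha|\le k$ and $\varphi\in\cV$,
\begin{equation}\label{weak}
\int_MJ(\rho\pd_tu_\alpha\cdot\varphi+T_\alpha:\nabla\varphi)\dm-\sigma_*\langle\Delta_\Sigma h_\alpha,V(\varphi)\rangle_\Sigma=\Lambda_\alpha(\varphi),
\end{equation}
where $|\Lambda_\alpha|_{L_2(0,a;\cV')}\lesssim\cR$.

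Apply $Z^\alpha$ to $\rho J\pd_tu-\dv_{\sf m}(TA)=Jf$ and test with $\varphi$. The right hand side contributes $O(\cD)$ by \eqref{H}. In the commutators we split $\varphi=(1-\zeta)\varphi+\zeta\varphi$.

On the support of $1-\zeta$ we have $J\gtrsim r^2$. There we integrate all divergences by parts, so that only $T_\beta$ with $|\beta|\le k-1$ occurs. In a term containing $\pd_tu_\beta$ with $|\beta|=k-1$ we move one spatial field to the other factors. All these contributions are bounded by $C_rY$.

On $\cC$ the commutator is
$$\psum\Big(\rho w_{\beta'}\pd_tu_\beta-\sum_i\pd_i(w_{\beta'}T_\beta e_i)\Big)-\pd_y\psum T_\beta\sn_{\beta'}.$$
We integrate only the last sum by parts. Since $|\pd_y\varphi|\le w|\nabla\varphi|$, its interior contribution is $O(Y)$. The first sum is $O(X)$ in $\|\cdot\|_{0,\flat}$. For the terms $w_{\beta'}\pd_tu_\beta$ and $w_{\beta'}\pd_iT_\beta$ with $|\beta|=k-1$, this holds by \eqref{uk1} and because then $|w_{\beta'}|\lesssim\sqrt w$. For all other terms it follows from \eqref{H}. By Lemma \ref{test}(ii), the first sum contributes $O((r^{1/4}+\eta^{1/2})X)$.

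Since the fields $Z$ are tangent to $\Sigma$, the boundary terms add up to $\int_\Sigma\lj\st_\alpha\cdot\varphi\rj$ plus terms with $\st_\beta$, $|\beta|\le k-1$. From $\varphi_i=\varphi_\Gamma+j(\varphi)\nu/\rho_i$ we obtain
$$\lj\st_\alpha\cdot\varphi\rj=\lj\st_\alpha\rj\cdot\varphi_\Gamma+(\lj\st_\alpha/\rho\rj\cdot\nu)\,j(\varphi).$$
By the interface conditions and \eqref{traces}, both $\lj\st_\alpha\rj+\sigma_*(\Delta_\Sigma h_\alpha)\nu$ and $\lj\st_\alpha/\rho\rj\cdot\nu$ are $O(\cR)$ in $|\cdot|_{0,-1/2}$. Together with Lemma \ref{test}(i), this proves \eqref{weak}.

If $Z^\alpha=\pd_t^i$, every commutator contains a time derivative of the geometry. The same argument, with a fixed radius, then bounds $\Lambda_\alpha$ by $C(\eta X+\cD)$.

\medskip

\noindent{\bf 4.} We turn to the height and the pressure. For $\alpha\ne\alpha_*$ we have
\begin{equation}\label{inertia}
\int_0^a\Big|\int_MJ\rho\pd_tu_\alpha\cdot\varphi\dm\Big|\,dt\lesssim\|u\|_{k+1}\|\varphi\|_1.
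\end{equation}
This is clear if $|\alpha|<k$, and otherwise it follows from \eqref{IP}.

Given $\phi\in H^{1/2}(\Sigma)$, subtract its mean $c$ over each component of $\Gamma$. Extend $(\phi-c)\nu$ to a solenoidal $H^1$-field $\varphi$ in the drop, and by zero outside. Then $\varphi\in\cV$ and $V(\varphi)=-\rho_1(\phi-c)/\lj\rho\rj$. This choice is possible only because the normal velocity may jump. Neither $\pi_\alpha$ nor $c$ contributes to \eqref{weak}, and so
$$|h_\alpha|_{0,3/2}\lesssim\|(u,G)\|_k+\cR,\qquad\alpha\ne\alpha_*.$$
Testing with $\cB_t\pi_\alpha$ now gives the same bound for $\|\pi_\alpha\|_0$. The kinematic equation gives $|\pd_th|_{k,1/2}\lesssim|u|_{k,1/2}+\cD$, and this norm also controls $|\pd_t^mh|_{0,3/2}$. With \eqref{sup} we arrive at
\begin{equation}\label{reduce}
X\lesssim\|(u,G)\|_k+|u|_{k,1/2}+\cR.
\end{equation}

For $i<m$, the last remark in Step 3 gives
$$\|\pd_t^i\pi\|_0\lesssim\|u\|_k+\|G\|_{k-1}+|h|_{k-1,3/2}+\eta X+\cD.$$
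By \eqref{IP} we may interpolate in the number of spatial fields. Hence, for every $\iota>0$,
\begin{equation}\label{lowp}
\|T\|_{k-1}\le\iota X+C_\iota\big(\|u\|_k+\|G\|_{k-1}+|h|_{k-1,3/2}+\eta X+\cD\big).
\end{equation}

\medskip

\noindent{\bf 5.} The field $u_\alpha$ cannot serve as a test field. It violates the constraints, and $\nabla u_\alpha-G_\alpha$ contains the factor $1/w$. We remove these defects by three correctors. Differentiating $\dd u=G\,\dd\Xi$ gives
$$\dd u_\alpha=G_\alpha\dd\Xi+E,\qquad E=\psum G_\beta\,\dd\Xi_{\beta'},\qquad\|E\|_0\lesssim Y.$$
On $\cC$ let $E_i$ and $E_y=\sum'w_{\beta'}G_\beta e_n$ be the components of $E$. Put $\bar E=0$ if $\alpha\ne\alpha_*$, and
$$\bar E=m\,\pd_tw\;P\int_0^1\pd_t^{m-1}Ge_n\,dy\qquad\mbox{if }\alpha=\alpha_*.$$
The first corrector is
$$W^1=\zeta\int_0^y(E_y-\bar E)\,dy',$$
continued by reflection in case (C). By \eqref{cyl}, the matrix $R=\nabla(u_\alpha-W^1)-G_\alpha$ is given on $\cC$ by
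\begin{equation}\label{R}
R=\sum_{i<n}(E_i-\pd_iW^1)\otimes e_i+\frac{((1-\zeta)E_y+\zeta\bar E)\otimes\sn}{w},
\end{equation}
and $|R|\lesssim|E|$ elsewhere. Lemma \ref{sthardy} shows $\|\zeta\bar E/w\|_0\lesssim\eta^{1/8}X$. The only terms of $\pd_iW^1$ which are not bounded by $C_rY$ come from $\zeta w_{\beta'}\pd_iG_\beta$ with $|\beta|=k-1$, and there $|w_{\beta'}|\lesssim r$. Therefore
$$\|R\|_0+\|W^1\|_1\lesssim\cR.$$
Using $|\nabla'w|\lesssim\sqrt w$ and \eqref{H} as in Step 3, we find $|W^1|_{0,0}\lesssim Y$ and $|W^1|_{0,1}\le C_rX$. Hence $|W^1|_{0,1/2}\lesssim\cR$.

The remaining tangential jump is
\begin{equation}\label{jump}
e:=P\lj u_\alpha-W^1\rj=Z^\alpha g_u-\psum P_{\beta'}\lj u_\beta\rj-PW^1|_{y=1}.
\end{equation}
By \eqref{traces}, $|e|_{0,1/2}\lesssim\cR$. Let $W^2$ be the harmonic extension of $-e$ to $M_1$, and $W^2=0$ on $M_2$. Finally, let
$$W^3=\cB_tq,\qquad q=\dv(u_\alpha-W^1-W^2)=Z^\alpha g_d+\tr R-\dv W^2.$$
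With $W=W^1+W^2+W^3$, the field $\varphi=u_\alpha-W$ belongs to $\cV$ and is solenoidal in both phases. Moreover,
\begin{equation}\label{W}
\|\nabla\varphi-G_\alpha\|_0+\|W\|_1+|W|_{0,1/2}\lesssim\cR.
\end{equation}

\medskip

\noindent{\bf 6.} For $\alpha=\alpha_*$ the bound \eqref{inertia} is not available. In this case we prove
\begin{equation}\label{Wt}
\|W\|_0\le C_r(\eta^{1/8}X+\cD_c),\qquad\|\pd_tW\|_0\le C_r(X+a^{-1/2}\cD_c).
\end{equation}
The first bound follows from Step 5, as each $\beta'$ now consists of time derivatives. For the second, note that $\pd_tW^1$ contains at most $m$ time derivatives of $G$ and $m+1$ of $w$. So $\|\pd_tW^1\|_0\lesssim X$.

By the choice of $\bar E$, the term with $\pd_t^{m-1}G$ cancels in $PW^1|_{y=1}$. The time derivative of this trace therefore contains at most $\pd_t^{m-1}G$, to which \eqref{H} applies. The other terms in \eqref{jump} are handled with $|u|_{k,1/2}$ and $|\pd_tP|_{k,-1/2}$. Thus
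$$|\pd_te|_{0,-1/2}\le C_r(X+a^{-1/2}\cD_c).$$
Harmonic extension maps $H^{-1/2}(\Sigma)$ to $L_2(M_1)$, which takes care of $\pd_tW^2$.

By Lemma \ref{test}(iv), it remains to bound $|\pd_t(Jq)|_*$ in $L_2(0,a)$. The part with $g_d$ is $O(\cD_c)$. Next, $J\dv W^2=\dv_{\sf m}(A^{\sf T}W^2)$, and $A^{\sf T}W^2$ is tangent to $\Sigma$ at all times, because $e\cdot\nu=0$. After an integration by parts, this part is bounded by $\|W^2\|_0+\|\pd_tW^2\|_0$. Finally, $\bar E$ is orthogonal to $\sn|_{y=1}$, so \eqref{R} gives on $\cC$
$$J\tr R=w\sum_{i<n}(E_i-\pd_iW^1)\cdot e_i+(1-\zeta)E_y\cdot\sn+\zeta(1-y)\bar E\cdot(\nabla'w,0).$$
In the time derivative of $J\tr R$, the coefficient of $\pd_t^mG$ is at most $C_r\sqrt J$ everywhere on $M$. By \eqref{H}, all terms are therefore bounded by $C_rX$ in $\|\cdot\|_{0,\flat}$, with two exceptions. One is $w\pd_i\pd_tW^1$. The other is the term with $(\nabla_\Sigma\pd_t^{m+1}\hat h)\circ\Pi$, which is a combination of the functions $JZ(\pd_t^{m+1}\hat h\circ\Pi)$, with coefficients that are $O([G])$ together with their $Z$-derivatives. Both are covered by the second inequality in \eqref{star}. This proves \eqref{Wt}.

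\medskip

\noindent{\bf 7.} We insert $\varphi=u_\alpha-W$ in \eqref{weak} and integrate over $(0,t)$. The norm of $\varphi$ in $L_2(0,a;\cV)$ is $O(X+\cR)$. The pressure drops out. By \eqref{W}, the viscous term equals $\iint2\mu_*J|D(\varphi)|^2$ up to $O(\cR(X+\cR))$. The kinematic equation, \eqref{traces} and \eqref{W} show $|V(\varphi)-\pd_th_\alpha|_{0,1/2}\lesssim\cR$. So the capillary term equals $\frac{\sigma_*}2|\nabla_\Sigma h_\alpha(t)|^2_{L_2}$ up to $O(X\cR)$.

In the inertial term we write
$$\pd_tu_\alpha\cdot\varphi=
\begin{cases}\frac12\pd_t|v|^2-\pd_tu_\alpha\cdot W,\quad v:=u_\alpha,&\mbox{if }\alpha\ne\alpha_*,\\[2pt]
\frac12\pd_t|v|^2+\pd_tW\cdot v,\quad v:=\varphi,&\mbox{if }\alpha=\alpha_*.\end{cases}$$
The error caused by $\pd_tJ$ is $O(\eta(X+\cR)^2)$, by \eqref{H}. In the first case the last term is $O(X\cR)$, by \eqref{inertia} and \eqref{W}. In the second case it is at most $Ca^{1/2}\|\pd_tW\|_0\sup_t|v|_{L_2(J\dm)}$, and $a^{1/2}\|\pd_tW\|_0\lesssim\cR$ by \eqref{Wt}. Altogether,
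\begin{equation}\label{energy}
\sup_t\int_MJ|v|^2\dm+\|D(\varphi)\|_0^2\lesssim\cR(X+\cR).
\end{equation}
By Lemma \ref{test}(i),(iii) and \eqref{W}, the same bound holds for $\|(u,G)\|_k^2+|u|^2_{k,1/2}$. Now \eqref{reduce} implies $X\lesssim\cR$. We fix $r$ so small that $r^{1/4}X$ can be absorbed. For small $a$ and $\eta$ this leaves $X\lesssim Y_0+\cD$.

It remains to absorb $Y_0$. From \eqref{energy} and \eqref{Wt} we get
\begin{equation}\label{lowu}
\|u\|_k\lesssim(a^{1/2}+\eta^{1/8})(X+\cD)+\cD_c.
\end{equation}
By \eqref{LO}, $\|G\|_{k-1}\lesssim a^{1/4}X$. Poincar\'e's inequality in time and interpolation give $|h|_{k-1,3/2}+|h|_{k,0}\lesssim a^{1/2}X$. We use \eqref{lowp}, choosing first $\iota$ and then $a,\eta$ small, and obtain $X\lesssim\cD$.

Finally, \eqref{cap} on a small cap and the ordinary trace inequality outside it give $|u|_{k,0}\le\iota X+C_\iota\|u\|_k$ for every $\iota>0$, if $\eta$ is small enough. To this we can apply \eqref{lowu}.

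\medskip

\noindent{\bf 8.} The corresponding heat problem is
\begin{equation}\label{heat}
\begin{aligned}
c\,\pd_t\vartheta-\dv Q=f_\theta,\qquad Q&=d_*\nabla\vartheta+S_\theta&&\mbox{in }M,\\
\lj\vartheta\rj=0,\qquad c_\Gamma\pd_t\vartheta-d_{\Gamma*}\Delta_\Sigma\vartheta-\lj\varsigma Q\cdot\nu\rj&=g_\theta&&\mbox{on }\Sigma,
\end{aligned}
\end{equation}
where the normal component of $Q$ vanishes on $\pd\Omega$, and
\begin{equation}\label{coef}
\|c-\rho\kappa_*\|_k+[c-\rho\kappa_*]+|c_\Gamma-\kappa_{\Gamma*}|_{k,0}\le\eta.
\end{equation}
We put
\begin{align*}
X_\theta&=\|(\vartheta,\nabla\vartheta)\|_k+[(\vartheta,\nabla\vartheta)]+|\vartheta|_{k,1},\\
\cD_\theta&=\|(f_\theta,S_\theta)\|_k+[(f_\theta,S_\theta)]+|g_\theta|_{k,-1},
\end{align*}
and form $Y$ and $\cR$ with these quantities and $Y_0=\|\vartheta\|_k+|\vartheta|_{k,0}+\|\nabla\vartheta\|_{k-1}$. The test functions are the $\phi\in H^1(\Omega)$ with trace in $H^1(\Sigma)$. They satisfy Lemma \ref{test}(ii), by the same proof.

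As in Step 2, $\pd_i\vartheta$ and $Q\cdot\sn$ determine $\nabla\vartheta$, and so $[(\vartheta,\nabla\vartheta)]\lesssim Y$. Step 3 shows that
$$\int_MJ(c\,\pd_t\vartheta_\alpha\phi+Q_\alpha\cdot\nabla\phi)\dm+\int_\Sigma(c_\Gamma\pd_t\vartheta_\alpha\phi+d_{\Gamma*}\nabla_\Sigma\vartheta_\alpha\cdot\nabla_\Sigma\phi)$$
is a functional of norm $O(\cR)$. There are two kinds of new terms. The commutators with $c$ and $c_\Gamma$ contain at most $k+1$ derivatives of $\vartheta$ and are $O(\eta X_\theta)$. The commutator with $\Delta_\Sigma$ and the derivatives of order at most $k-1$ of $\lj\varsigma Q\cdot\nu\rj$ are $O(Y)$ in $|\cdot|_{0,-1}$, the latter by the surface equation.

One corrector suffices, namely $W=\zeta\int_1^yE_y\,dy'$, where $E$ is formed with $\nabla\vartheta$ in place of $G$. It vanishes on $\Sigma$, so $\phi=\vartheta_\alpha-W$ is a test function. The estimates for $W^1$ give \eqref{W} and \eqref{Wt}. Step 7 then yields
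$$\sup_t\Big(\int_MJ|v|^2\dm+\int_\Sigma|\vartheta_\alpha|^2\Big)+\|\nabla\phi\|_0^2+|\nabla_\Sigma\vartheta_\alpha|^2_{0,0}\lesssim\cR(X_\theta+\cR).$$
Hence $X_\theta\lesssim Y_0+\cD_\theta$ and $Y_0\lesssim(a^{1/4}+\eta^{1/8})(X_\theta+\cD_\theta)$.

\medskip

\noindent{\bf 9.} We collect the results of this section.

\begin{thm}\label{linear}
Assume \eqref{small} and \eqref{coef}. If $a$ and $\eta$ are sufficiently small, then smooth solutions of \eqref{lin} and \eqref{heat} which vanish for $t\le0$ satisfy
$$X\le C\cD,\qquad X_\theta\le C\cD_\theta.$$
For every $\iota>0$, and $a,\eta$ sufficiently small depending on $\iota$, we also have
\begin{equation}\label{gain}
|u|_{k,0}+|h|_{k,0}\le\iota\cD+C_\iota\cD_c.
\end{equation}
The constants and the smallness conditions do not depend on a lower bound for $w$.
\end{thm}

\section{Nonlinear Estimates up to Contact}

For a solution $z=(u,\pi,\theta,h)$ and a time interval $I$, let $|z|_{K;I}$ be the supremum over $t\in I$ of all physical space-time derivatives up to order $K$ of $u$, $\pi-\pi_*$ and $\theta-\theta_*$ in the two phases, plus the $C^K(I\times\Sigma)$-norm of $h$.

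\begin{thm}\label{uniform}
Assume {\rm(W)} or {\rm(C)}, and let $K\ge4$. There are $L\ge K$ and $a_0>0$, and for each $\tau\in(0,a_0]$ there are $\eps_1,C_1>0$, with the following property. Let $\delta,\eps\in(0,\eps_1]$, and let $z$ be a smooth solution of the forced problem on the maximal interval $[-\tau,t_*)$, $t_*>0$, with
$$|z|_{L;[-\tau,0]}+|(F,F_\Gamma)|_{C^L}\le\eps.$$
\begin{itemize}
\item[(i)] We have $|z|_{K;I}\le C_1\eps$ on $I=[0,t_*)\cap[0,a_0]$.
\item[(ii)] If $t_*\le a_0$, then $\ell(t)\to0$ as $t\to t_*$.
\item[(iii)] If $\ell'(0)<0$ and $C_1\eps\,\ell(0)\le\ell'(0)^2$, then $t_*\le2\ell(0)/|\ell'(0)|\le a_0$, and $\ell'\le\ell'(0)/2$ on $[0,t_*)$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf 1.} Take $m=2K+2n+10$ and $L=2m+4$. We subtract $\pi_*$ from the pressure and put $\vartheta=\theta-\theta_*$. Then $z$ solves \eqref{lin}, \eqref{heat} with $\hat h=h$, $c=\rho\kappa$, $c_\Gamma=\varsigma\kappa_\Gamma$, $g_d=0$, $g_u=0$, and
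\begin{align*}
f&=F-\rho G(u-\pd_t\Xi),\qquad S=(\mu-\mu_*)(G+G^{\sf T}),\\
g&=\varsigma\big((\sigma H-\sigma_*H_*)\nu+\nabla_\Gamma\sigma-\lj1/\rho\rj j^2\nu\big)-\sigma_*(\Delta_\Sigma h)\nu,\\
g_h&=\varsigma\big(\lj\psi-\psi_*\rj+\lj1/2\rho^2\rj j^2+\gamma j\big),\\
f_h&=(V(u)+F_\Gamma)/(N\cdot\nu)-V(u),\\
f_\theta&=2\mu|D(u)|^2-c\nabla\vartheta\cdot(u-\pd_t\Xi),\qquad S_\theta=(d-d_*)\nabla\vartheta,\\
g_\theta&=\varsigma\big(\dv_\Gamma(d_\Gamma\nabla_\Gamma\vartheta)-\kappa_\Gamma(u_\Gamma-\pd_t\Xi)\cdot\nabla_\Gamma\vartheta+lj+\gamma j^2+l_\Gamma\dv_\Gamma u_\Gamma\big)\\
&\quad-d_{\Gamma*}\Delta_\Sigma\vartheta.
\end{align*}
The linearization of $H$ is $\Delta_\Sigma+(n-1)/R_*^2$. Apart from the forces, linear terms therefore occur only in $g$ and $g_h$, where they are $O(|u|_{k,0}+|h|_{k,0}+X_\theta)$, and in $g_\theta$, where they are $O(|u|_{k,0})$. All other terms are at least quadratic. In the bulk they are built from $u$, $G$, $\vartheta$, $\nabla\vartheta$ and $\pd_t\Xi$. On $\Sigma$, the derivatives $\nabla_\Sigma^2h$ occur only in $g$ and $g_\theta$, the derivatives $\nabla_\Sigma^2\vartheta$ and $\nabla_\Sigma u$ occur only in $g_\theta$, and all of them occur linearly. So the algebra properties in Section 3.2 bound these terms by the square of $X+X_\theta$.

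\smallskip

{\bf 2.} Take cut-offs $\omega_0(t),\omega_1(t)$ with values in $[0,1]$ which vanish near $-\tau$, with $\omega_1=1$ for $t\ge0$ and $\omega_0=1$ on the support of $\omega_1$. We use $\hat h=\omega_0h$ and $\omega_0\vartheta$ to define the geometry and the coefficients $c,c_\Gamma$. The width is a convex combination of positive widths, hence positive. The function $\omega_1(u,\pi,h,\vartheta)$ solves \eqref{lin}, \eqref{heat} with the above data multiplied by $\omega_1$, plus terms with $\omega_1'$ of size $C_\tau\eps$.

Let $\cX$ be its norm $X+X_\theta$ on $(-\tau,t)$, where $t\in I$. As long as $\cX$, $\eps$ and $\delta$ are small, Theorem \ref{linear} applies, with $a\le2a_0$ and $\cD_c=0$. It gives
$$X_\theta\le C|\omega_1u|_{k,0}+C_\tau(\eps+\cX^2),\qquad
\cD\le C|\omega_1(u,h)|_{k,0}+C_\tau(\eps+\cX^2),$$
where $C$ does not depend on $\tau$. We use \eqref{gain} with $\iota=1/2C$, which fixes $a_0$, and obtain $\cX\le C_\tau(\eps+\cX^2)$. Since $\cX$ is continuous in $t$ and is at most $C_\tau\eps$ at $t=0$, it follows that $\cX\le C_\tau\eps$ on $I$. In particular $h$ stays small in $C^2$, and the parametrization over $\Sigma$ persists.

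\smallskip

{\bf 3.} To pass to physical derivatives, we show by induction on $i\ge1$ that
$$\sup|Z^\alpha(\nabla^iu,\nabla^{i-1}\pi,\nabla^i\vartheta)|\le C_\tau\eps,\qquad|\alpha|\le m+4-2i.$$
For $i=1$ this is contained in $\cX$. In a product neighborhood, the assertion for $i$ controls all entries of $\nabla^{i+1}u$, $\nabla^i\pi$ and $\nabla^{i+1}\vartheta$ with at least one direction tangent to the level surfaces of $y$. The purely normal entries are found algebraically. The normal component of $u$ comes from $\nabla^i\dv u=0$. Its tangential components and $\pi$ come from $\nabla^{i-1}$ applied to the momentum equation, and $\vartheta$ comes from $\nabla^{i-1}$ applied to the heat equation. The physical time derivative equals $\pd_t-\pd_t\Xi\cdot\nabla$, so no division by $w$ occurs. In the other neighborhoods the induction step is immediate. This proves (i).

\smallskip

{\bf 4.} Let $t_*\le a_0$. By (i), $\ell$ has a limit at $t_*$. If it were positive, (i) would show that the solution converges in $\cSM$, and local existence would continue it. This proves (ii).

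By (i) there is a constant $C_2$ with $|\ell'|+|\ell''|\le C_2\eps$ on $I$. Enlarge $C_1$ so that $C_1\ge\max\{4C_2,2C_2/a_0\}$. Under the hypothesis of (iii), the time $t_1=2\ell(0)/|\ell'(0)|$ satisfies $t_1\le2|\ell'(0)|/C_1\eps\le a_0$. Up to this time $\ell'\le\ell'(0)/2$, as long as the solution exists. Since $\ell$ is positive, $t_*\le t_1$.
\end{proof}

\section{Contact in Finite Time}

We can now prove the main result. It concerns the problem \eqref{bulk}, \eqref{interface} without forces.

\begin{thm}\label{main}
Let $n\ge2$, $p>n+2$, $K\ge4$, $\theta_*\in(0,\theta_c)$ and $\eps_0>0$, and assume {\rm{\bf a)}} and {\rm{\bf b)}}. In case {\rm(W)} there is a non-empty open subset of $\cSM$ such that every solution starting in it has the following properties.
\begin{itemize}
\item[(i)] Its maximal time of existence $t_*$ is finite.
\item[(ii)] We have $|z|_{K+1;[t_1,t_*)}\le\eps_0$ for some $t_1<t_*$. In particular, velocity, pressure and temperature remain bounded in both phases, together with their derivatives. The temperature stays in a compact subset of $(0,\theta_c)$.
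\item[(iii)] As $t\to t_*$, the interface converges in $C^K$ to a strictly convex hypersurface which touches $\pd\Omega$ at exactly one point.
\item[(iv)] The contact has positive speed: $\ell(t)/(t_*-t)$ has a positive limit.
\end{itemize}
In case {\rm(C)} the same holds for a non-empty relatively open set of symmetric states. In {\rm(iii)} the two components of the interface then converge to strictly convex hypersurfaces which touch each other at exactly one point.
\end{thm}

\begin{proof}
We need a small solution whose film is closing. We produce it from the equilibrium by forces which act for a short time and are switched off before contact.

\smallskip

{\bf 1.} We first solve a problem in the half-space. Let $|\nabla'|=(-\Delta')^{1/2}$ on $\R^{n-1}$. For a real function $h_0$ with Fourier transform in $C_c^\infty(\R^{n-1}\setminus\{0\})$, put
$$v_0=-\frac{\rho_1^2\sigma_*}{2\mu_{1*}\lj\rho\rj^2}|\nabla'|h_0,\qquad v_1=\frac{\lj\rho\rj}{\rho_1}v_0,\qquad p_0=-\frac{\sigma_*}{\lj\rho\rj}\Delta'h_0.$$
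We choose $h_0$ with $h_0(0)=0$ and $v_0(0)=1$; these are two independent linear conditions. With $\Psi=e^{-x_n|\nabla'|}v_1$, the functions
$$U=(-x_n\nabla'\Psi,\ \Psi+x_n|\nabla'|\Psi),\qquad p_1=2\mu_{1*}|\nabla'|\Psi$$
solve $\mu_{1*}\Delta U=\nabla p_1$, $\dv U=0$ in $\R^n$, and they decay rapidly in $x_n\ge0$. On $x_n=0$ we have $U=v_1e_n$, and the stress satisfies
$$T_1e_n=-2\mu_{1*}|\nabla'|v_1\,e_n=\rho_1p_0e_n.$$
To the second phase we assign the velocity $0$ and the stress $T_2=\rho_2p_0\,e_n\otimes e_n$. With $\nu=-e_n$ this gives
\begin{equation}\label{flat}
P\lj u\rj=0,\quad-\lj T\nu\rj=\sigma_*(\Delta'h_0)\nu,\quad\lj T\nu/\rho\rj=0,\quad V(u)=v_0.
\end{equation}

{\bf 2.} Let $\lambda$ be large and $\tau=\lambda^{-2}$. Let $\eps$ be small depending on $\lambda$, and set $\delta=3\tau\eps$. Let $\omega(t)=\omega_*(t/\tau)$, where $\omega_*$ is smooth and increases from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. We define an approximate solution by
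\begin{align*}
&u^a=\eps\omega U(\lambda x),\quad\pi^a=\eps\lambda\omega p_1(\lambda x)&&\mbox{on }M_1,\\
&u^a=0,\quad\pi^a=0,\quad T^a=S^a=\eps\lambda\omega\rho_2p_0(\lambda x')\,e_n\otimes e_n&&\mbox{on }M_2,\\
&h^a=\eps\lambda^{-1}\omega h_0(\lambda x')+\eps v_0(\lambda x')\int_0^t\omega\,dt'&&\mbox{on }\Sigma,
\end{align*}
and forces by
$$F=\rho_1\eps\omega'U(\lambda x),\qquad F_\Gamma=\eps\lambda^{-1}\omega'h_0(\lambda x').$$
All these functions are multiplied by fixed spatial cut-offs which equal $1$ near the point of contact. On $M_2$ the cut-off depends on $x'$ only and is supported in $\cC$. The forces vanish for $t\notin(0,\tau)$.

Let $z$ be the solution of the forced problem which equals the equilibrium for $t\le0$. Let $L$ be the number which Theorem \ref{uniform} associates with $K+1$, and from now on let $k=4n+20$. We apply Theorem \ref{uniform} with $K'=\max\{L,k+6\}$ in place of $K$. For large $\lambda$ and small $\eps$ it gives
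\begin{equation}\label{apriori}
|z|_{K';I}\le C_\lambda\eps,\qquad I=[0,t_*)\cap[0,5\tau].
\end{equation}

{\bf 3.} We compare $z$ with the approximate solution on $(0,a)$, $a\in I$. Their difference solves \eqref{lin} in the geometry $\hat h=h$. Put
$$\mathsf e=\eps\lambda^{k-(n+1)/2}.$$
We estimate the data of the difference, with constants independent of $\lambda$ unless indicated.

By \eqref{apriori} and $\delta=3\tau\eps$, the quadratic terms in the equations for $z$ are $O_\lambda(\eps^2)$. So are the errors made by replacing $\Xi$ with $\Xi_0$ on $M_1$ and $\Sigma$. The cut-offs cause errors $O(\eps\lambda^{-i})$ for every $i$. Up to such errors the equations in $M_1$ are satisfied, since $F$ cancels $\rho_1\pd_tu^a$.

In $M_2$ we have $\dv T^a=0$ exactly, and the only datum is $S^a$. Each $Z$ costs a factor $\lambda$, and $\pd_t$ costs $\lambda^2$. Since $w\lesssim|x'|^2+C_\lambda\eps$,
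$$\|S^a\|_k\lesssim\eps\lambda^{k+1}\tau^{1/2}\lambda^{-1-(n-1)/2}+C_\lambda\eps^{3/2}\lesssim\mathsf e,\qquad[S^a]\lesssim\eps\lambda^{k/2+3}\lesssim\mathsf e.$$
Thus the film is too thin for the error in its stress to matter.

Call a function on $\Sigma$ a {\em profile} if, in the variables $(t/\tau,\lambda x')$, all its derivatives are bounded and rapidly decreasing in space, uniformly in $\lambda$. A profile has norm $|\cdot|_{k,s}\lesssim\lambda^s\mathsf e/\eps$ for $s\ge0$. On the cap we have $x_n=O(|x'|^2)$ and $\nu_\Sigma+e_n=O(|x'|)$. By \eqref{flat}, the errors in $g$ and $g_h$ are $\eps$ times a profile. This includes the Laplacian of the second term of $h^a$. The errors in $g_u$ and $f_h$ are $\eps\lambda^{-1}$ times a profile, since $F_\Gamma$ cancels the time derivative of the first term of $h^a$. As $a^{1/2}\lesssim\lambda^{-1}$, all these errors contribute $O(\mathsf e)$. Likewise $|(u^a,h^a)|_{k,0}\lesssim\mathsf e$.

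The remaining data are the linear terms in $g$ and $g_h$ from the proof of Theorem \ref{uniform}. By the estimate for \eqref{heat}, they are bounded by $C|(u,h)|_{k,0}+C_\lambda\eps^2$. Hence the difference has
$$\cD_c\lesssim\mathsf e,\qquad\cD\lesssim\mathsf e+|(u-u^a,h-h^a)|_{k,0}.$$
Theorem \ref{linear}, including \eqref{gain}, yields
$$|\phi|_{k,1/2}\lesssim\mathsf e\qquad\mbox{for }\phi=\pd_t(h-h^a).$$

{\bf 4.} For $i\in\{0,2n\}$ we integrate $(k-i)/2$ times in $t$ and obtain
$$\sup_t|\phi|_{H^{i+1/2}(\Sigma)}\lesssim\tau^{(k-i-1)/2}\,\mathsf e=\eps\lambda^{i-(n-1)/2}.$$
The Cauchy--Schwarz inequality in Fourier variables then gives
$$|\phi|_{L_\infty(\Sigma)}\lesssim\lambda^{(n-1)/2-1/4}\big(|\phi|_{H^{1/4}}+\lambda^{-2n}|\phi|_{H^{2n+1/4}}\big)\lesssim\eps\lambda^{-1/4}.$$
By the choice of $h_0$ we have $\pd_th^a(t,0)=\eps\omega(t)$. Furthermore, $\ell'=(N_n\pd_th)(t,\xi)$, and $|\xi|\le C_\lambda\eps$ by \eqref{apriori}. We fix first $\lambda$ large and then $\eps$ small, and find
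$$|\ell'(t)+\eps\omega(t)|\le\eps/10\quad\mbox{on }I,\qquad\ell(0)=3\tau\eps.$$
If $t_*>5\tau$, this would give $\ell(5\tau)\le(3-4+\frac12)\tau\eps<0$. Hence $t_*\le5\tau$, and $\ell(t)\to0$ by Theorem \ref{uniform}(ii). Since $|\ell'|\le11\eps/10$, we also have $t_*>2\tau$. On $[\tau,t_*)$ the function $z$ therefore solves \eqref{bulk}, \eqref{interface} without forces, and there $\ell'\le-9\eps/10$.

\smallskip

{\bf 5.} It remains to treat nearby data. Let $\eps_1,C_1$ be the constants of Theorem \ref{uniform} for $K+1$ and $\tau/2$. Put $\tilde\eps=2C_\lambda\eps$, with $C_\lambda$ from \eqref{apriori}. We may assume that $\delta,\tilde\eps\le\eps_1$, and that $C_1\tilde\eps\le\eps_0$ is as small as we please. Choose $t_1\in(2\tau,t_*)$ so close to $t_*$ that
$$|z|_{L;[t_1-\tau/2,t_1]}<\tilde\eps,\qquad\ell'(t_1)<0,\qquad C_1\tilde\eps\,\ell(t_1)<\ell'(t_1)^2.$$
On $[\tau,t_1]$ the width is bounded below. By Section 2(a), these strict inequalities persist for all solutions whose state at time $\tau$ lies in a sufficiently small neighborhood of $z(\tau)$ in $\cSM$, and is symmetric in case (C).

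Theorem \ref{uniform}, applied at time $t_1$, gives (i) and (ii) for each such solution, as well as $\ell\to0$ and $\ell'\le\ell'(t_1)/2$. Since $\ell''$ is bounded, (iv) follows. By (ii), $h(t)$ converges in $C^K$ to a small function, so the limit surface is strictly convex. The limit width is uniformly convex with minimum zero, and it therefore vanishes at exactly one point. Outside the cap the distance remains positive. This is (iii). A shift of time by $\tau$ completes the proof.
\end{proof}

\begin{rem}
(a) The film is consumed by the phase transition. Since $\nabla u$ is bounded, $|u_2\cdot\nu|\lesssim\ell$ at the point of least width. Hence $j=\rho_2(u_2\cdot\nu-V_\Gamma)$ has a non-zero limit there. For $j\equiv0$ the same bound would give $|\ell'|\lesssim\ell$, which excludes contact in finite time. In Theorem \ref{main} the resistance $\gamma$ to phase change may be arbitrarily large.

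(b) The theorem concerns nearly spherical drops, and it says nothing about the evolution after $t_*$. The symmetry in case (C) enters through the condition $\varphi_n=0$ in the middle of the film, on which Lemma \ref{test} depends. The collision of two drops without symmetry is not covered.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bu} A.~Bulut, Non-existence of splash singularities for the two-fluid Euler--Navier-Stokes system. arXiv:2109.15289.

\bibitem{CCFGG1} A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, J.~G\'omez-Serrano, Finite time singularities for the free boundary incompressible Euler equations. {\em Ann. of Math.} {\bf 178} (2013).

\bibitem{CCFGG2} A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, J.~G\'omez-Serrano, Splash singularities for the free boundary Navier-Stokes equations. {\em Ann. PDE} {\bf 5} (2019); arXiv:1504.02775.

\bibitem{CS1} D.~Coutand, S.~Shkoller, On the impossibility of finite-time splash singularities for vortex sheets. {\em Arch. Ration. Mech. Anal.} {\bf 221} (2016); arXiv:1407.1479.

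\bibitem{CS2} D.~Coutand, S.~Shkoller, On the splash singularity for the free-surface of a Navier-Stokes fluid. {\em Ann. Inst. H. Poincar\'e C} {\bf 36} (2019); arXiv:1505.01929.

\bibitem{FIL} C.~Fefferman, A.D.~Ionescu, V.~Lie, On the absence of splash singularities in the case of two-fluid interfaces. {\em Duke Math. J.} {\bf 165} (2016); arXiv:1312.2917.

\bibitem{GHH} M.~Gei{\ss}ert, H.~Heck, M.~Hieber, On the equation ${\rm div}\,u=g$ and Bogovskii's operator in Sobolev spaces of negative order. {\em Oper. Theory Adv. Appl.} {\bf 168}, Birkh\"auser, 2006.

\bibitem{GG} Y.~Giga, Z.~Gu, On existence of a collapsed bubble with surface tension in viscous incompressible fluid. arXiv:2606.31266.

\bibitem{GT} Y.~Guo, I.~Tice, Local well-posedness of the viscous surface wave problem without surface tension. {\em Anal. PDE} {\bf 6} (2013).

\bibitem{Hi} M.~Hillairet, Lack of collision between solid bodies in a 2D incompressible viscous flow. {\em Comm. Partial Differential Equations} {\bf 32} (2007).

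\bibitem{HT} M.~Hillairet, T.~Takahashi, Collisions in three-dimensional fluid structure interaction problems. {\em SIAM J. Math. Anal.} {\bf 40} (2009).

\bibitem{JDGN} V.~Jane\v{c}ek, F.~Doumenc, B.~Guerrier, V.S.~Nikolayev, Can hydrodynamic contact line paradox be solved by evaporation--condensation? arXiv:1601.07145.

\bibitem{MR} N.~Masmoudi, F.~Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations. {\em Arch. Ration. Mech. Anal.} {\bf 223} (2017).

\bibitem{PrSh} J.~Pr\"uss, S.~Shimizu, On well-posedness of incompressible two-phase flows with phase transitions: the case of non-equal densities. {\em J. Evol. Equ.} {\bf 12} (2012).

\bibitem{PSSW} J.~Pr\"uss, S.~Shimizu, G.~Simonett, M.~Wilke, On incompressible two-phase flows with phase transitions and variable surface tension. In {\em Recent Developments of Mathematical Fluid Mechanics}, Birkh\"auser, 2016. Theorem numbers refer to the arXiv version of October 2013.

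\bibitem{PSW} J.~Pr\"uss, S.~Shimizu, M.~Wilke, Qualitative behaviour of incompressible two-phase flows with phase transitions: the case of non-equal densities. {\em Comm. Partial Differential Equations} {\bf 39} (2014); arXiv:1304.3302.

\bibitem{PS} J.~Pr\"uss, G.~Simonett, {\em Moving Interfaces and Quasilinear Parabolic Evolution Equations.} Monographs in Mathematics {\bf 105}, Birkh\"auser, 2016.

\bibitem{RC} A.~Rednikov, P.~Colinet, Moving contact lines in a pure-vapor atmosphere: a singularity-free description in the sole framework of classical physics. arXiv:1202.0273.

\end{thebibliography}

\end{document}
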